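\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\tb}{\widetilde b}
\newcommand{\tB}{\widetilde B}
\newcommand{\tQ}{\widetilde Q}
\newcommand{\cM}{\mathcal M}
\begin{document}

\title{\bf Baryon sources and exact dynamical scales in supersymmetric QCD}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the supersymmetric vacua of $SU(N)$ supersymmetric QCD with
massive quarks and baryon sources when the gauge coupling is a chiral
superfield $S$. For arbitrary sources involving at most $N+2$ flavours,
duality reduces the problem to $n$ quadratic equations, where $n$ counts
the pairs of non-zero eigenvalues of a flavour matrix. If $n\le 2$, $S$ is
never fixed. This covers the supersymmetric QCD models for which Dudas
proposed a value of $\langle S\rangle$. If $n\ge 3$ and the eigenvalues are
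generic, there are exactly $(N-2)(2^{n-1}-n)$ vacua at finite $S$, with all
fields massive. The dynamical scale is computed together with its numerical
coefficient. No additional singlet, second gauge group or term non-linear
in the sources is added to the Lagrangian. The smallest example is $SU(4)$
with six flavours.
\end{abstract}

\section{Introduction}

Holomorphy and duality give exact control over the vacua of many
supersymmetric gauge theories \cite{holo,moduli,duality,lectures}. A
natural question is whether the gauge dynamics also fixes the gauge
coupling, when this coupling is the expectation value of a dilaton
superfield $S$.

Dudas \cite{dudas} studied this question in $SU(N)$ supersymmetric QCD
(SQCD) with $N_f\ge N$ flavours, a mass matrix $m$, and sources $b,\tb$ for
one baryon and one antibaryon. He showed that, if a supersymmetric vacuum
fixes $S$, the symmetries force
\begin{equation}
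\Lambda_0^{3N}\equiv\Lambda^{3N-N_f}\det m
= C\,\kappa^{-\frac{N}{N-2}},\qquad \kappa=\frac{b\tb}{\det m_{(N)}} ,
\label{monomial}
\end{equation}
where $m_{(N)}$ is the mass matrix of the $N$ flavours in the baryon
(eqs.~(8) and (17) of \cite{dudas}). The existence of the vacuum was an
assumption. To obtain it from an effective Lagrangian, an undetermined
non-linear function of the sources had to be introduced.

Other mechanisms for fixing $S$ use different ingredients: several gauge
groups \cite{krasnikov,burgess}, a constant in the superpotential
\cite{kklt}, or the mass-deformed ${\cal N}=4$ theory \cite{font}. The
closest to our setting is that of Dvali and Kakushadze \cite{dk}, developed
in \cite{kl,iy}. There a quantum-deformed constraint fixes $S$, after
couplings to additional singlets have fixed the composite fields.

At fixed coupling, SQCD with baryon sources has been solved for $N_f=N$ and
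$N+1$ \cite{moduli,baryons}. For $N_f=N+2$, Argyres and Edalati \cite{ae}
derived the superpotential for mesons and baryons from the dual $SU(2)$
theory. Baryon sources are mass terms in that theory, a fact also used in
models of metastable supersymmetry breaking \cite{abel,barnard}. We know of
no earlier determination of the stationary points in $S$.

Our analysis rests on two standard inputs.

\noindent (1) Holomorphy \cite{holo}: the Wilsonian superpotential is
holomorphic in the sources, is regular when they vanish, and respects the
symmetries under which they transform.

\noindent (2) Duality \cite{duality}: at low energy, SQCD with $N_f=N+2$ is
an $SU(2)$ theory with $N_f$ flavours $q,\widetilde q$ and singlet mesons
$M$, with superpotential $Mq\widetilde q$. The baryons map to $qq$ and
$\widetilde q\widetilde q$.

\noindent We work in global supersymmetry with a non-singular K\"ahler
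metric, and take $N\ge3$ and $\det m\neq0$.

In this letter we remove the assumption made in \cite{dudas} and allow
arbitrary sources for the baryons made from $N+2$ flavours. The sources
enter through the $n$ pairs of non-zero eigenvalues $\kappa_\alpha$ of a
matrix $K$, defined in (\ref{K}). We show that every supersymmetric vacuum
at finite $S$ comes from a solution $(p_\alpha,s)$ of
\begin{equation}
p_\alpha(1-p_\alpha)=s\,\kappa_\alpha ,\qquad
\sum_{\alpha=1}^n p_\alpha=1 ,\qquad s\neq0 ,
\label{main}
\end{equation}
and that its dynamical scale is
\begin{equation}
\Lambda_0^{3N}=s\,u^2 ,\qquad
u^{N-2}=\frac{s}{\prod_\alpha(1-p_\alpha)} .
\label{scale}
\end{equation}
For $n\le1$, the case of (\ref{monomial}), there is no such vacuum. For
$n=2$ there is either none or a flat direction along which $S$ varies. For
$n\ge3$ and generic $\kappa_\alpha$ there are $(N-2)(2^{n-1}-n)$ vacua, and
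all fields are massive in them. The mechanism proposed in \cite{dudas}
therefore does operate in SQCD, but it needs at least three baryons.

Section 2 derives and solves these equations and checks them against known
limits. Section 3 proves the absence of massless fields and explains the
threshold $n=3$ with an effective Lagrangian. Section 4 contains our
conclusions.

\section{Dynamical gauge coupling and baryon sources}

We start with $N_f=F\equiv N+2$ flavours $Q^i,\tQ_j$. The gauge kinetic
term is $\frac14\int d^2\theta\,SW^\alpha W_\alpha+h.c.$, and the
superpotential is
\begin{equation}
W_{\rm tree}=\Tr mM+\tfrac12 b^{ij}B_{ij}+\tfrac12\tb_{ij}\tB^{ij} .
\label{tree}
\end{equation}
Here $M^i_j=Q^i\tQ_j$,
$B_{ij}=\frac1{N!}\epsilon_{ijk_1\dots k_N}\det(Q^{k_1},\dots,Q^{k_N})$ is
the baryon which omits the flavours $i,j$, and $\tB^{ij}$ is defined in the
same way. The matrices $b,\tb$ are antisymmetric and otherwise arbitrary.
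We write
\begin{equation}
\lambda=\Lambda^{3N-N_f}=\mu^{3N-N_f}e^{-8\pi^2S},\qquad
U=\lambda\frac{\partial W}{\partial\lambda} .
\end{equation}
Thus $U$ is the $SU(N)$ gaugino condensate, and the equation of motion of
$S$ is $U=0$. Values of $S$ with the same $\lambda$ are identified.

Other values of $N_f$ reduce to this one. Suppose that some flavours appear
only in a separate mass term $m_h$. The $U(1)$ which rotates them implies
that the effective superpotential depends on $\lambda$ and $m_h$ only
through $\lambda\det m_h$. We may then send $m_h\to\infty$ at fixed
$\lambda\det m_h$, so these flavours can be added or removed at fixed
$\Lambda_0^{3N}=\lambda\det m$. Our results therefore hold for any
$N_f>N+2$ if the baryons in $W_{\rm tree}$ are made from $N+2$ flavours.
They also hold for $N_f=N$ and $N+1$ with arbitrary sources. In those two
cases every baryon omits the flavour $F$, so $b$ has rank at most two.

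We shall use a simple property of two antisymmetric matrices $A,D$. The
polynomial $\det(1+xDA)$ is the square of a Pfaffian. Hence the non-zero
eigenvalues of $DA$ come in equal pairs $d_\alpha$, and
\begin{equation}
\Pf\begin{pmatrix}xA&-1\\1&D\end{pmatrix}
=\pm\prod_\alpha(1+x\,d_\alpha) ,
\label{pf}
\end{equation}
with a sign which depends only on the size of the matrices. In particular,
the non-zero eigenvalues of
\begin{equation}
K=-\frac{b\,m^T\,\tb\,m}{\det m}
\label{K}
\end{equation}
form $n\le F/2$ pairs $\kappa_1,\dots,\kappa_n$.

A useful example, which we call block sources, has diagonal $m$ and
\begin{equation}
W_{\rm tree}=\sum_i m_iQ^i\tQ_i
+\sum_{\alpha=1}^n\bigl(b_\alpha B_\alpha+\tb_\alpha\tB_\alpha\bigr),
\qquad
\kappa_\alpha=\frac{b_\alpha\tb_\alpha}{\prod_{i\ne2\alpha-1,2\alpha}m_i},
\label{block}
\end{equation}
where $B_\alpha=B_{2\alpha-1,2\alpha}$, and similarly for $\tB_\alpha$. All
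values of the $\kappa_\alpha$ occur in this way. The SQCD models of
\cite{dudas} are the case $n=1$.

\medskip

We first determine the dual superpotential in the presence of the sources.
The anomaly-free symmetry is $SU(F)\times SU(F)\times U(1)_B\times U(1)_R$.
Let $Y$ be the antisymmetric $2F\times2F$ matrix of bilinears in the
doublets $(q,\widetilde q)$. The $R$-charges are
\begin{equation}
R(M)=R(b)=R(\tb)=\frac4F ,\qquad R(m)=R(Y)=\frac{2N}F ,\qquad R(\lambda)=0 .
\end{equation}
The dual gauge kinetic function is neutral, so it depends only on
$\lambda$. A term of the superpotential with $a$ factors from $(M,b,\tb)$
and $c$ factors from $(m,Y)$ must satisfy $2a+Nc=N+2$. For $N\ge3$ this
leaves $(a,c)=(1,1)$ and $(F/2,0)$.

The second possibility is excluded. Let the term contain $a_M$, $a_b$ and
$a_{\tb}$ factors of $M$, $b$ and $\tb$. Baryon number requires
$a_b=a_{\tb}$. The centre of the first $SU(F)$ requires $a_M+2a_b=a$ to be
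a multiple of $F$, which $F/2$ is not.

Only $mM$, $Mq\widetilde q$, $bqq$ and $\tb\widetilde q\widetilde q$
remain. In particular, no function of $S$ and the sources alone can be
added. The first coefficient is one by the definition of $M$, and we set
the next two to one by rescaling $q$ and $\widetilde q$. The anomalous
$U(1)$ which rotates $\tQ$ then assigns the charges $(1,0,-1,-N,F)$ to
$(M,q,\widetilde q,\tb,\lambda)$. It follows that the last coefficient is
proportional to $\lambda$, and that the dual instanton factor is
proportional to $1/\lambda$. The dual quarks thus have the mass matrix
\begin{equation}
\cM=\begin{pmatrix} b& M\\ -M^T&-\lambda\tb\end{pmatrix},\qquad
\Delta\equiv\pm\Pf\cM=\det M+O(\lambda) .
\label{mass}
\end{equation}
When $\cM$ is invertible, gaugino condensation in the dual $SU(2)$ gives
\begin{equation}
W=\Tr mM-2u ,\qquad u^2=\frac{\Delta}{\lambda} .
\label{W}
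\end{equation}
Up to a sign, $u$ is the dual gaugino condensate. The symmetries leave two
numerical constants free, one multiplying $\lambda\tb$ in (\ref{mass}) and
one multiplying $\Delta$ in (\ref{W}). We verify after eq.~(\ref{four})
that the values chosen are the ones required by the results of
\cite{moduli}.

No vacuum is lost by taking $\cM$ invertible. If $\cM$ were singular, the
Konishi relation \cite{konishi} of the dual theory,
$\cM\langle Y\rangle\propto u\,{\bf 1}$, would give $u=0$ and
$\cM\langle Y\rangle=0$. The equation of motion of $M$ makes the
off-diagonal block of $\langle Y\rangle$ proportional to $m$. The rank of
$\langle Y\rangle$ is then at least $F\ge5$, and so at least six, since it
is even. There would be at least three massless flavours, with
$\langle Y\rangle$ supported on them. But $SU(2)$ with three or more
massless flavours keeps its classical moduli space \cite{moduli}, on which
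the rank is at most two. The supersymmetric vacua at finite $S$ are
therefore exactly the stationary points of (\ref{W}) with $u\ne0$.

\medskip

We now find these stationary points. The substitutions $Mm\to M$,
$m^T\tb m/\det m\to\tb$ and $\lambda\det m\to\lambda$ preserve the form of
(\ref{W}) and set $m=1$. In these variables $\lambda=\Lambda_0^{3N}$ and
$K=-b\tb$. Write
\begin{equation}
u\,\cM^{-1}=\begin{pmatrix}A&-G^T\\ G&D\end{pmatrix},
\label{inverse}
\end{equation}
with $A,D$ antisymmetric. Using $d\ln\Delta=\frac12\Tr\cM^{-1}d\cM$ we get
\begin{equation}
dW=\Tr\,(1-G)\,dM+\Bigl(u+\frac\lambda2\Tr D\tb\Bigr)\frac{d\lambda}\lambda .
\label{dW}
\end{equation}
The meson equation is $G=1$. Multiplying (\ref{inverse}) by $\cM$, it
becomes
\begin{equation}
bA+M=u ,\qquad MD=b ,\qquad M^TA=-\lambda\tb ,\qquad M^T-\lambda\tb D=u .
\label{blocks}
\end{equation}
The first two equations give $M(1+DA)=u$, so $M$ is invertible. The second
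and third then give $D=M^{-1}b$ and $A=-\lambda\tb M^{-1}$. The first
equation and the transpose of the fourth both reduce to
$M(u-M)=\lambda K$. In terms of
\begin{equation}
P=1-\frac Mu ,\qquad s=\frac\lambda{u^2} ,
\end{equation}
the system (\ref{blocks}) with antisymmetric $A,D$ is equivalent to
\begin{equation}
P(1-P)=sK ,\qquad \det(1-P)\ne0 ,\qquad
Pb\ \text{and}\ \tb P\ \text{antisymmetric}.
\label{matrix}
\end{equation}

Since $P=bA/u$, its non-zero eigenvalues come in pairs $p_\alpha$. None of
them equals one. By (\ref{matrix}) there are therefore exactly $n$ pairs,
and they satisfy $p_\alpha(1-p_\alpha)=s\kappa_\alpha$.

Next we take the Pfaffian of (\ref{inverse}), using (\ref{pf}) and
$1+DA=(1-P)^{-1}$. This gives $\Delta=u^F\prod_\alpha(1-p_\alpha)$, the
sign being fixed at $b=\tb=0$. The condition $u^2=\Delta/\lambda$ becomes
\begin{equation}
s=u^{N-2}\prod_\alpha(1-p_\alpha) .
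\label{su}
\end{equation}
These steps are reversible, so (\ref{matrix}) and (\ref{su}) describe all
the vacua at fixed $S$. From (\ref{W}), (\ref{dW}) and the last equation in
(\ref{blocks}), these vacua have
\begin{equation}
U=u\Bigl(1-\sum_\alpha p_\alpha\Bigr),\qquad W=(N-2)\,u+2U .
\label{UW}
\end{equation}
Differentiating $W$ with respect to the sources gives
$\langle B\rangle=-\lambda\tb M^{-1}$ and
$\langle\tB\rangle=-\lambda M^{-1}b$. Setting $U=0$ in (\ref{UW}) proves
(\ref{main}) and (\ref{scale}), with no genericity assumption.

Conversely, if the $\kappa_\alpha$ are distinct, each solution of
(\ref{main}) comes from exactly one matrix $P$. To see this, decompose
${\mathbb C}^F=E_0\oplus E_1\oplus\dots\oplus E_n$ into generalized
eigenspaces of $K$, where $E_0$ belongs to the eigenvalue zero. As
$\tb K=K^T\tb$, these spaces are mutually orthogonal for the form
$v^T\tb w$. As $\ker\tb\subset E_0$, this form is non-degenerate on each
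plane $E_\alpha$, $\alpha\ge1$. If a matrix $Z$ preserves $E_\alpha$ and
$\tb Z$ is antisymmetric, then $v^T\tb Zv=0$ for all $v\in E_\alpha$. In
two dimensions this means $Zv\propto v$, so $Z$ is scalar on $E_\alpha$.

This remark applies to $K$, and also to $P$, which commutes with $K$. Thus
$P=p_\alpha$ on $E_\alpha$. On $E_0$ the matrix $P$ is nilpotent, so it
equals the terminating series $\frac12(1-\sqrt{1-4sK})=sK+\dots$. The
matrix defined by these conditions is a polynomial in $K$. It satisfies
(\ref{matrix}) because $K^jb$ and $\tb K^j$ are antisymmetric for every
$j$. Each solution of (\ref{main}) therefore gives exactly $N-2$ vacua, one
for each root $u$ in (\ref{scale}).

\medskip

We turn to the solutions, beginning with small $n$. For $n=0$ the condition
$\sum p_\alpha=1$ cannot hold. For $n=1$ it gives $p_1=1$, which
contradicts $s\kappa_1\ne0$. Hence there is no supersymmetric vacuum at
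finite $S$ for $N_f=N$ or $N+1$, whatever the sources. There is also none
for any $N_f$ with the single baryon source used in \cite{dudas}.

For $n=2$, eqs.~(\ref{main}) give $s\kappa_1=p_1p_2=s\kappa_2$, so a vacuum
requires $\kappa_1=\kappa_2=\kappa$. Even then $S$ is not fixed. On the
four-dimensional generalized eigenspace, $Z=P-\frac12$ is traceless and
$\tb Z$ is antisymmetric. Such matrices are the linear combinations of the
five gamma matrices of $so(5)\simeq sp(4)$, so $Z^2=\zeta(Z)\,{\bf 1}$ with
$\zeta$ a non-degenerate quadratic form. If a vacuum exists, $K$ is
therefore scalar on this space. Every such $Z$ with $\zeta\ne\frac14$ then
solves (\ref{matrix}), with $u^{N-2}=1/\kappa$ and
$\lambda=u^2(\frac14-\zeta)/\kappa$. The coupling varies freely along this
family.

For $n=3$ the equations can be solved in closed form. Let
$(\alpha,\beta,\gamma)$ be a permutation of $(1,2,3)$, and define
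\begin{equation}
a_\alpha=\kappa_\beta+\kappa_\gamma-\kappa_\alpha ,\qquad
H=a_1a_2+a_2a_3+a_3a_1 .
\end{equation}
Eqs.~(\ref{main}) read $p_\alpha(p_\beta+p_\gamma)=s\kappa_\alpha$, or
$2p_\beta p_\gamma=sa_\alpha$. As no $p_\alpha$ vanishes,
$p_\alpha\propto1/a_\alpha$. A solution exists if and only if
$a_1a_2a_3H\ne0$, and it is unique:
\begin{equation}
p_\alpha=\frac{a_\beta a_\gamma}{H},\qquad
1-p_\alpha=\frac{2\kappa_\alpha a_\alpha}{H},\qquad
s=\frac{2a_1a_2a_3}{H^2} .
\end{equation}
The dynamical scale is
\begin{equation}
\Lambda^{3N-N_f}\det m=\frac{2a_1a_2a_3}{H^2}
\left(\frac{H}{4\kappa_1\kappa_2\kappa_3}\right)^{\frac2{N-2}} .
\label{three}
\end{equation}

To count the solutions for any $n\ge3$, regard the $p_\alpha$ as
homogeneous coordinates on ${\mathbb P}^{n-1}$. Put $\sigma=\sum p_\alpha$
and $h_\alpha=p_\alpha(\sigma-p_\alpha)$. The solutions of (\ref{main}) are
the points with $\sigma\neq0$ in the fibre over $[\kappa]$ of the rational
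map $[p]\mapsto[h]$ from ${\mathbb P}^{n-1}$ to itself. For generic
$\kappa$, this fibre consists of finitely many simple points, by Sard's
theorem. It avoids the hyperplane $\sigma=0$, whose image has dimension at
most $n-2$.

The $n-1$ quadrics $\kappa_1h_\alpha=\kappa_\alpha h_1$ meet in this fibre
and in the points where all $h_\alpha$ vanish. At such a point each
$p_\alpha$ is $0$ or $\sigma$, so it is one of the $n$ coordinate points.
Near the coordinate point $p_\gamma=1$ we have $h_\alpha\simeq p_\alpha$
for $\alpha\ne\gamma$ and $h_\gamma\simeq\sum_{\alpha\ne\gamma}p_\alpha$.
The intersection there is simple provided that
$\kappa_\gamma\ne\sum_{\alpha\ne\gamma}\kappa_\alpha$. B\'ezout's theorem
then leaves $2^{n-1}-n$ simple solutions of (\ref{main}). For generic
$\kappa_\alpha$, the number of vacua at finite $S$ is thus
\begin{equation}
N_{\rm vac}=(N-2)\,(2^{n-1}-n) .
\label{count}
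\end{equation}
Generic sources in (\ref{tree}) have $n=\lfloor N/2\rfloor+1$. They fix the
dilaton for every $N\ge4$, while for $N=3$, $N_f=5$ no choice of sources
does.

Another closed form is obtained for block sources with $n\ge3$ and all
$\kappa_\alpha=\kappa$. Taking $p_\alpha=1/n$ and $s\kappa=(n-1)/n^2$ gives
\begin{equation}
\Lambda^{3N-N_f}\det m=C_{N,n}\,\kappa^{-\frac N{N-2}},\qquad
C_{N,n}=\frac{n-1}{n^2}
\left[\frac{n^{n-2}}{(n-1)^{n-1}}\right]^{\frac2{N-2}} .
\label{equal}
\end{equation}
This is the monomial (\ref{monomial}), with the vacuum now shown to exist
and the coefficient computed. The coefficient vanishes as $n\to1$, in
accordance with the absence of a vacuum at finite $S$ in that case. The
scale $\kappa^{-1/(N-2)}$ was identified in \cite{dudas} with the gaugino
condensate. Here $U=0$, and that scale is instead the size of the dual
condensate $u$ and of $W$.

The smallest example is $SU(4)$ with six flavours of mass $m$ and three
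baryon pairs with $b_\alpha=b$, $\tb_\alpha=\tb$. It can be checked
directly. In the original variables, on $M=z\,{\bf 1}$,
\[
W=6mz-2\lambda^{-1/2}(z^2+\lambda b\tb)^{3/2} .
\]
The equation for $\lambda$ is $z^2=2\lambda b\tb$. It leaves
$W=6mz-(27b\tb)^{1/2}z^2$, which is stationary at $z^2=m^2/(3b\tb)$. Hence
\begin{equation}
\Lambda^6=\frac{m^2}{6\,(b\tb)^2} ,
\label{four}
\end{equation}
in agreement with (\ref{three}) and (\ref{equal}). Let $b=\tb=1/M_*$, and
define $S$ at $\mu=M_*$. Then
$8\pi^2\,{\rm Re}\,S=\ln(6M_*^2/|m|^2)$. For $|m|\ll M_*$, both
$\Lambda/M_*$ and $z/\Lambda^2$ are of order $(m/M_*)^{1/3}$. The original
theory is then weakly coupled at its cutoff $M_*$, and the vacuum lies in
the region where the dual description applies.

\medskip

We close this section with some checks. They use block sources at fixed
$S$, for which $M=u(1-p_\alpha)$ on the block $\alpha$, $M=u$ on the
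remaining flavours, and
$b_\alpha B_\alpha=\tb_\alpha\tB_\alpha=-up_\alpha$.

For $n=0$, eqs.~(\ref{su}) and (\ref{UW}) give $W=N\Lambda_0^3$, the
superpotential of the pure $SU(N)$ theory. For $n=1$ they give
$p_1=\kappa_1u^{N-2}$. The determinant of $M$ over the $N$ flavours of the
baryon then satisfies
\begin{equation}
\det M_{(N)}-B_1\tB_1=u^N(1-p_1)=\lambda ,
\end{equation}
which is the quantum constraint of \cite{moduli}. These two results fix the
two constants in (\ref{mass}) and (\ref{W}).

The remaining checks involve no free constant. The Konishi anomaly of the
$SU(N)$ theory, for a flavour in the block $\beta$, requires
$u(1-p_\beta)+\sum_{\alpha\ne\beta}b_\alpha B_\alpha=U$. This holds by
(\ref{UW}).

Finally, set $N=2$ and $n=2$ in the vacuum equations. They become
$p_1=\kappa_1(1-p_2)$ and $p_2=\kappa_2(1-p_1)$, and give
\begin{equation}
W^2=4\lambda\,(1-\kappa_1)(1-\kappa_2) .
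\end{equation}
For $N=2$ the baryon sources are ordinary mass terms of the original
theory. Gaugino condensation in that theory gives the same result,
including the term $\kappa_1\kappa_2$, without any use of duality.

\section{Effective Lagrangian and masses for $N_f=N+2$}

The dual quarks are massive in all the vacua above, and the pure dual gauge
theory has a gap. It remains to show that the Hessian of (\ref{W}) in the
$F^2+1$ fields $M,S$ is non-degenerate. A null vector would solve the
linearized vacuum equations, and so would satisfy
\begin{equation}
\delta P-P\,\delta P-\delta P\,P=\delta s\,K ,\qquad \Tr\delta P=0 ,\qquad
\tb\,\delta P\ \text{antisymmetric}.
\label{linear}
\end{equation}

Take first generic $\kappa_\alpha$, and put $p_0=\kappa_0=0$. On the block
of $\delta P$ which maps $E_\beta$ to $E_\alpha$, the linear operator in
the first equation has the single eigenvalue $1-p_\alpha-p_\beta$. This is
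non-zero for $\alpha\ne\beta$, because $p_\alpha+p_\beta=1$ would imply
$\kappa_\alpha=\kappa_\beta$. Hence $\delta P$ is block diagonal. On $E_0$
it equals $\delta s\,K(1-2P)^{-1}$, which is nilpotent and so traceless. On
the other blocks it is a scalar $\delta p_\alpha$, by the remark used in
Section 2. We are left with
\begin{equation}
(1-2p_\alpha)\,\delta p_\alpha=\kappa_\alpha\,\delta s ,\qquad
\sum_\alpha\delta p_\alpha=0 .
\end{equation}
This is the linearization of (\ref{main}), whose solutions are simple. Thus
$\delta s=0$ and $\delta P=0$. The square of (\ref{su}) is
$s^2=u^{2N-4}\det(1-P)$, and it gives $\delta u=0$. Therefore
$\delta M=\delta\lambda=0$, and all fields are massive.

The same holds in the vacua (\ref{equal}). There the operator in
(\ref{linear}) has the possible eigenvalues $1-2/n$, $1-1/n$ and $1$, none
of which vanishes for $n\ge3$. So $\delta P=\delta s\,K(1-2P)^{-1}$, and
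the trace condition forces $\delta s=0$.

In these vacua the holomorphic mass term of the dilaton also has a closed
form. Integrating out $M$ keeps all the $p_\alpha$ equal to a common value
$p$, with
\[
\lambda\propto p(1-p)\bigl[p(1-p)^{1-n}\bigr]^{\frac2{N-2}},\qquad
U=u(1-np) .
\]
At $p=1/n$ we have $dU/dp=-nu$ and
$d\ln\lambda/dp=\frac{n(n-2)}{n-1}+\frac{4n}{N-2}$. Using $W=(N-2)u$, we
obtain
\begin{equation}
\frac{d^2W}{dS^2}=-(8\pi^2)^2\,\frac{n-1}{N(n-2)+2n}\;W .
\label{dilatonmass}
\end{equation}
The physical mass also depends on the K\"ahler metric, which we have not
computed.

\medskip

The threshold $n=3$ can be understood by keeping the baryons as fields. The
effective superpotential is then $W_{\rm tree}+W_{\rm dyn}$, which is
linear in the sources. Argyres and Edalati \cite{ae} obtained $W_{\rm dyn}$
from the dual Konishi relations, in the form $(\det M)^{1/2}$ times a
function of $M^TBM\tB/\det M$. We need only the zeros of that function, and
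for this a parametric form is convenient.

Take block sources, and a diagonal $M$ with entries $z_\alpha$ on the
blocks. Then $\Delta=\det M\prod_\alpha(1+x_\alpha)$, with
$x_\alpha=\lambda b_\alpha\tb_\alpha/z_\alpha^2$. Put
$\xi_\alpha=x_\alpha/(1+x_\alpha)$. Differentiating (\ref{W}) gives
$b_\alpha B_\alpha=\tb_\alpha\tB_\alpha=-u\xi_\alpha$, so the Legendre
transform of $-2u$ with respect to $b,\tb$ is
\begin{equation}
W_{\rm dyn}=-2\left(\frac{\det M}\lambda\right)^{1/2}f ,\qquad
f=\frac{1-\sum_\alpha\xi_\alpha}{\prod_\alpha(1-\xi_\alpha)^{1/2}} ,
\label{Wdyn}
\end{equation}
where the $\xi_\alpha$ are determined by
\begin{equation}
X_\alpha\equiv\frac{z_\alpha^2B_\alpha\tB_\alpha}{\det M}
=\frac{\xi_\alpha(1-\xi_\alpha)}{\prod_\beta(1-\xi_\beta)} .
\label{X}
\end{equation}
The dilaton appears only in the prefactor of (\ref{Wdyn}). It acts as a
Lagrange multiplier for the constraint $f=0$. Its value is fixed by
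balancing the gradient of $f$ against the sources, which requires a finite,
non-zero gradient.

For $n=1$ and $n=2$, eq.~(\ref{X}) gives $f^2=1-X_1$ and
$f^2=(1-X_1)(1-X_2)$. The zeros of $f$ are square-root branch points, where
the gradient diverges. The only exception is $X_1=X_2=1$, which corresponds
to the flat direction found in Section 2.

For $n\ge3$, consider the segment $\xi_\alpha=\xi$ with $0<\xi\le1/n$. The
Jacobian $\partial\ln X_\alpha/\partial\xi_\beta$ has the eigenvalues
\[
\frac{1-2\xi}{\xi(1-\xi)} \qquad\text{and}\qquad
\frac{1+(n-2)\xi}{\xi(1-\xi)} ,
\]
which do not vanish there. Hence $f$ continues analytically from $X=0$ to a
simple zero at $X_\alpha=n^{n-2}/(n-1)^{n-1}$. This zero lies on the same
sheet as the ordinary vacua of massive SQCD, and it is the one which
produces (\ref{equal}).

\section{Conclusions}

We have found when masses and baryon sources fix a dynamical gauge coupling
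in SQCD, for all sources involving at most $N+2$ flavours. With the single
baryon of \cite{dudas} they do not, and the non-linear terms postulated
there are not generated by the gauge dynamics. With $n\ge3$ and generic
eigenvalues they do. The dynamical scale is then given by (\ref{main}) and
(\ref{scale}), explicitly by (\ref{three}), (\ref{equal}) and
(\ref{four}), and the number of vacua is (\ref{count}). These vacua have no
flat direction and, unlike those of \cite{dk,iy}, need no elementary
singlet besides $S$.

The result has several limitations. The runaway direction $S\to\infty$ is
still present. As in \cite{dk}, a weak coupling requires a small input
parameter, here $m/M_*$. We have assumed that $m,b,\tb$ are the only
couplings which break the global symmetries. Finally, $W=(N-2)u$ never
vanishes, so a supersymmetric continuation of these vacua to supergravity
would have negative vacuum energy.

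We have not treated sources involving more than $N+2$ flavours. For $N\ge6$
they have non-positive $R$-charge, and the argument leading to (\ref{W}) no
longer excludes corrections. The $SO(N)$ models and the models with an
adjoint field discussed in \cite{dudas} also remain open.

\end{document}
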